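\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Lipschitz universal direct sum]{A Lipschitz universal direct sum of two non-universal Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two separable Banach spaces, neither of which contains a
bi-Lipschitz copy of $c_0$, of $L_1$, or of any infinite dimensional
superreflexive space. Their direct sum, suitably normed, contains every
separable metric space with distortion arbitrarily close to $1$. It follows
that the absence of a bi-Lipschitz copy of $c_0$, or of Hilbert space, is not
a three-space property.
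\end{abstract}

\maketitle

\section{Introduction}

Aharoni \cite{Ah} discovered in 1974 that every separable metric space is
Lipschitz equivalent to a subset of $c_0$. His theorem raised the problem of
describing the Banach spaces that share this universality. For a long time it
was asked whether they are just the spaces with a subspace isomorphic to $c_0$
(see for instance \cite{BLMS}).

We first fix the terminology. All Banach spaces are real. An injective map $f$
between metric spaces is a {\it Lipschitz embedding} if its {\it distortion}
$\Lip(f)\Lip(f^{-1})$ is finite. A Banach space is {\it Lipschitz universal}
if every separable metric space Lipschitz embeds into it or, equivalently, if
$c_0$ does. A {\it three-space property} is one that holds for a Banach space
$Y$ as soon as it holds for a closed subspace $Y_0$ and for $Y/Y_0$. Any such
isomorphic property is stable under direct sums.

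For isometric embeddings, the linear and the metric theories agree by the
following result of \cite{GK}.

\begin{Thm}\label{GK}{\bf (Godefroy--Kalton 2003)} If a separable Banach space
$E$ is isometric to a subset of a Banach space $Y$, then $E$ is linearly
isometric to a subspace of $Y$.
\end{Thm}

For Lipschitz embeddings of $c_0$ they do not. The recent preprint \cite{OAI}
constructs a separable space $Z$ which is Lipschitz equivalent to
$Z\oplus c_0$ and has no subspace isomorphic to $c_0$. One can still ask
whether Lipschitz copies of $c_0$ obey the basic rule for linear copies.

\medskip
{\it If $c_0$ Lipschitz embeds into $Y_0\oplus Y_1$, must it Lipschitz embed
into $Y_0$ or into $Y_1$?}
\medskip

A positive solution of the original problem would have given a positive answer
here, and to our knowledge this weaker question has remained open. The usual
obstructions to universality are stable under direct sums. This is classical
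for the Radon--Nikod\'ym property, and Su\'arez \cite{Su} has shown that
Kalton's property $\mathcal Q$ is a three-space property. The same question
can be asked with $\ell_2$ in place of $c_0$. The answer is then positive, by
differentiation, when both summands have the Radon--Nikod\'ym property.

We shall answer both questions in the negative with one example. A norm on $E$
is called {\it asymptotically uniformly smooth} if the modulus
$$\overline\rho(t)=\sup_{\|u\|=1}\ \inf_{\dim E/E_0<\infty}\
\sup_{z\in E_0,\ \|z\|=1}\|u+tz\|-1$$
is $o(t)$ as $t\to0$. The space $c_0$ has such a norm and, after renorming, so
has every superreflexive space. Here is our main result.

\begin{Thm}\label{main} There is a separable Banach space $Y$, which is the
direct sum of two closed subspaces $Y_0$ and $Y_1$, with the following
properties.

(i) For every $\eps>0$, every separable metric space embeds into $Y$ with
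distortion at most $1+\eps$.

(ii) Let $E$ be $L_1[0,1]$, or an infinite dimensional Banach space with an
equivalent asymptotically uniformly smooth norm. Then $E$ Lipschitz embeds
neither into $Y_0$ nor into $Y_1$.
\end{Thm}

The closest linear result is due to Talagrand \cite{Ta}, who found two spaces
without subspaces isomorphic to $L_1$ whose product contains $L_1$. Nothing of
the kind can happen for linear copies of $c_0$ or $\ell_2$.

Our spaces are variants of Lipschitz-free spaces: finitely supported measures
are tested against selected families of Lipschitz functions. We cut the small
distances into consecutive ranges, whose logarithmic lengths increase very
fast. The even ranges are given to $Y_0$ and the odd ones to $Y_1$, so that
the two spaces together measure all distances. In a single summand, each
missing range separates the test functions into a coarse part and a fine part.
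We arrange that the fine part is negligible along all short paths with a
prescribed, very large, number of steps. This leaves enough steps to run an
approximate midpoint argument (see \cite[Chapter 10]{BL}) on the coarse part.
The use of rapidly separated scales in this way has its origin in the examples
of Bourgain and Rosenthal \cite{BR} and of Talagrand \cite{Ta}.

The paper is arranged as follows. Section 2 defines the spaces and proves part
(i) of Theorem \ref{main}. Section 3 contains the obstruction needed for part
(ii). In Section 4 we complete the proof, apply it to three-space problems and
show that the distortion $1+\eps$ cannot be replaced by $1$.

\section{Construction of the spaces and of the embeddings}

Let $B$ be the closed unit ball of $C[0,1]$ and let $(x_m)_{m\ge1}$ be dense
in $B$. We write $B(x,r)=\{y\in B:\|y-x\|\le r\}$. A family $F$ of real
functions on $B$ is {\it bounded by $C$} if $\|\phi\|_\infty\le C$ and
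$\Lip(\phi)\le C$ for all $\phi\in F$. It is {\it $r$-finite} if, for every
$x\in B$, its members have only finitely many different restrictions to
$B(x,r)$. Let $V$ be the linear span of the Dirac measures $\delta_x$,
$x\in B$. A nonempty bounded family $F$ defines a seminorm on $V$ by
$$|v|_F=\sup_{\phi\in F}|\langle\phi,v\rangle|.$$

Our supply of $r$-finite families comes from an elementary lemma.

\begin{Lem}\label{approx} For each $r>0$ there are $r$-finite families
$\mathcal A_r$ and $\mathcal C_r$ such that:

(i) $\mathcal A_r$ consists of $1$-Lipschitz functions from $B$ to $[0,2]$,
and every such function is at uniform distance at most $3r$ from a member of
$\mathcal A_r$.

(ii) $\mathcal C_r$ consists of $\frac1r$-Lipschitz functions from $B$ to
$[0,1]$. For every nonempty $S\subset B$, some $\chi\in\mathcal C_r$ equals
$1$ where $\dist(\cdot,S)\le r$ and $0$ where $\dist(\cdot,S)\ge 8r$.
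\end{Lem}

\begin{proof} Put $U_m=\bigcup_{n\le m}B(x_n,2r)$. To each sequence $(a_m)$ in
$r\mathbb Z\cap[0,2]$ we associate a $1$-Lipschitz function $g:B\to[0,2]$. Set
$g=a_1$ on $U_1$. Once $g$ is defined on $U_{m-1}$, let $g^-$ and $g^+$ be its
least and greatest $1$-Lipschitz extensions to $B$, and extend $g$ to $U_m$ by
$$g=\max\big(g^-,\min(a_m,g^+)\big).$$
Let $\mathcal A_r$ be the family so obtained. The restriction of $g$ to $U_m$
depends only on $a_1,\dots,a_m$, and each ball of radius $r$ lies in some
$U_m$. Hence $\mathcal A_r$ is $r$-finite.

Given a $1$-Lipschitz $\phi:B\to[0,2]$, choose $a_m$ with
$|a_m-\phi(x_m)|\le r$, so that $|a_m-\phi|\le3r$ on $B(x_m,2r)$. If
$|g-\phi|\le 3r$ on $U_{m-1}$, then $g^-\le\phi+3r$ and $g^+\ge\phi-3r$ on
$B$, whence $|g-\phi|\le3r$ on $U_m$. This proves (i). For (ii), take the
functions $\min(1,(5-g/r)_+)$, $g\in\mathcal A_r$, and apply (i) to
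$\dist(\cdot,S)$.
\end{proof}

A sequence $(\rho_j)_{j\ge0}$ in $(0,\frac12]$ will be called a {\it gap
sequence} if
$$\rho_{j+1}\le\sigma_j,\qquad\text{where}\quad
\Lambda_j=\exp\exp(1/\rho_j)\quad\text{and}\quad\sigma_j=\exp(-\Lambda_j).$$
Fix such a sequence. Then $\rho_j\le2^{-j-1}$, $\Lambda_j\ge2^{j+8}$, and
$2^j\Lambda_j^k\sigma_j\to0$ for every $k$. A function on $B$ is {\it
$(j,k)$-small} if it vanishes outside a union of at most $\Lambda_j^k$ closed
sets, each of diameter at most $\Lambda_j^k\sigma_j$.

A nonempty family $W$ is {\it tame} if there are integers $k\ge1$, $J\ge0$
and, for each $\phi\in W$, a sequence of functions $(\phi_j)_{j\ge J}$ such
that
\begin{itemize}
\item $\phi_j=\phi$ for all large $j$ (depending on $\phi$),
\item each family $W_j=\{\phi_j:\phi\in W\}$ is $\rho_j$-finite, and
$\bigcup_{j\ge J}W_j$ is bounded,
\item $\phi_{j+1}-\phi_j$ is $(j,k)$-small for all $\phi\in W$ and $j\ge J$.
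\end{itemize}
We fix one choice of these data for each tame family. A bounded $r$-finite
family is tame: take $\rho_J\le r$ and constant sequences. A finite union of
tame families is also tame.

We now describe two enlargements of a family. Their purpose will appear in
Lemmas \ref{flat} and \ref{sharp}.

\medskip\noindent{\bf The family $F^\flat$.} Let $0<\rho\le1$ and let $F$ be
$\rho$-finite and bounded by $C$. For $m\ge1$ put
$d_m=\dist(\cdot,\{x_1,\dots,x_m\})$ and
$$\alpha_m=\min\big(1,(2-2d_m/\rho)_+\big),\qquad
\beta_m=\min\big(1,(2-4d_m/\rho)_+\big).$$
Put also $d_0=\infty$ and $\alpha_0=0$. Then $F^\flat$ is the set of all sums
\begin{equation}\label{sums}
\sum_{l=1}^n\pm\,\phi^l(1-\alpha_{m_l})\beta_{m'_l},
\end{equation}
where $\phi^l\in F$ and $0\le m_1<m'_1\le m_2<\dots\le m_n<m'_n$.

The $l$-th term vanishes outside $\{d_{m'_l}<\rho/2<d_{m_l}\}$, and these sets
are pairwise disjoint. Each term is $7C/\rho$-Lipschitz, so $F^\flat$ is
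bounded by $14C/\rho$. On a given ball of radius $\rho/8$ we have
$\alpha_m=\beta_m=1$ for all $m$ from some index $m_0$ on. At most $m_0$ terms
of \eqref{sums} are nonzero on this ball, and each has finitely many possible
restrictions to it. Thus $F^\flat$ is $\rho/8$-finite, and hence tame. For
$F=W_j$ we always take $\rho=\rho_j$.

\medskip\noindent{\bf The family $W^\sharp$.} Let $W$ be tame. We assume that
$\bigcup_jW_j$ is bounded by $\frac12$. In general we fix $\lambda>0$ such
that $\lambda^{-1}W$ has this property and put
$W^\sharp=\lambda(\lambda^{-1}W)^\sharp$.

Let $k'=2k+2$ and fix $J'\ge\max(J,1)$ such that
$4\Lambda_l^{2k'}\sigma_l\le2^{-l}$ for $l\ge J'$. For these $l$ put
$$\Delta_l=\Lambda_l^k\sigma_l,\qquad s_l=2^{l+3}\Lambda_l^{k+1}\Delta_l.$$
Let $\mathcal R_l$ be the finite set of functions $h(t)=|I\cap(-\infty,t]|$,
where $|\cdot|$ is Lebesgue measure and $I$ is a possibly empty union of
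intervals $[q\Delta_l,(q+1)\Delta_l]$, $q\in\mathbb Z$, each meeting $[-1,1]$.
Set $\mathcal H_{J'}=\{0\}$, and let $\mathcal H_{l+1}$ consist of the
functions
$$\psi-\chi\cdot(h\circ\psi')+\epsilon(\phi-\phi'),$$
with $\psi,\psi'\in\mathcal H_l$, $\chi\in\mathcal C_{s_l}$,
$h\in\mathcal R_l$, $\phi\in W_{l+1}$, $\phi'\in W_l$ and
$\epsilon\in\{-1,0,1\}$. Then $\mathcal H_l\subset\mathcal H_{l+1}$. Since
$s_l\ge\rho_{l+1}$, induction shows that $\mathcal H_l$ is $\rho_l$-finite.

Call a finite or infinite sequence $\psi_{J'},\psi_{J'+1},\dots$ {\it
admissible} if, for all relevant $l$,
$$\psi_l\in\mathcal H_l,\qquad\Lip(\psi_l)\le2-2^{-l},\qquad
\psi_{l+1}-\psi_l\ \text{ is $(l,k')$-small}.$$
In that case $\psi_{l+1}-\psi_l$ is $4$-Lipschitz and vanishes outside
finitely many sets whose diameters add up to at most $2^{-l-2}$. These sets
cannot cover a segment of length $2$. So the range of $\psi_{l+1}-\psi_l$ is
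an interval which contains $0$ and has measure at most $2^{-l}$. Therefore
\begin{equation}\label{supnorm}
\|\psi_{l+1}-\psi_l\|_\infty\le2^{-l}\quad\text{and}\quad
\|\psi_l\|_\infty\le1.
\end{equation}
We define $W^\sharp$ as the set of final values of the eventually constant
infinite admissible sequences. These sequences show that $W^\sharp$ is tame.

\medskip\noindent{\bf The space generated by a tame family.} Let $G$ be tame.
Define tame families $W^1\subset W^2\subset\dots$, with starting indices
$J_1,J_2,\dots$, by $W^1=G$ and
$$W^{\mu+1}=W^\mu\cup(W^\mu)^\sharp\cup
\bigcup_{n\le\mu}\ \bigcup_{J_n\le j\le\mu}(W^n_j)^\flat.$$
Let $C_\mu>0$ be a bound for $\bigcup_jW^\mu_j$ and put
$b_\mu=2^{-\mu}/(15C_\mu)$. For $v\in V$ set
\begin{equation}\label{norm}
\|v\|=\sum_{\mu\ge1}b_\mu\Big(|v|_{W^\mu}+
\sum_{j\ge J_\mu}\rho_j^2\,|v|_{(W^\mu_j)^\flat}\Big).
\end{equation}
As $\sum_j\rho_j\le1$, we have $\|v\|\le|v|_U$, where $U$ is the largest
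family bounded by $1$. In particular $\|\delta_x-\delta_y\|\le\|x-y\|$. We
factor out the null space of \eqref{norm} and complete. The result is a
separable Banach space, denoted by $X(G)$. Each of the seminorms associated
with $W^\mu$, $(W^\mu)^\sharp$ and $(W^\mu_j)^\flat$ extends continuously to
$X(G)$.

\medskip
We apply this construction twice, with two different gap sequences. Let
$$t_0=1,\qquad 2t_{i+1}=\exp\big(-\exp\exp(t_i^{-2})\big),\qquad
r_i=t_{i+1}^2\qquad(i\ge0).$$
Let $G_i$ be the set of those functions $(g-3r_i)_+$,
$g\in\mathcal A_{r_i}$, which vanish outside some ball of radius $t_i$. For
$e\in\{0,1\}$ put
$$G^e=\bigcup_{j\ge0}G_{2j+e}.$$
The numbers $\rho_j=r_{2j+e}$ form a gap sequence, with
$\sigma_j=2t_{2j+e+2}$. The family $G^e$ is tame for this sequence, with $k=1$
and $J=0$. Indeed, for $\phi\in G_{2l+e}$ we can take $\phi_j=0$ if $j<l$ and
$\phi_j=\phi$ if $j\ge l$.

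Let $X_e=X(G^e)$, and equip $Z=X_0\oplus X_1$ with the norm
$$\|(v_0,v_1)\|=\max\big(\|v_0\|,\ |v_0|_{G^0},\ \|v_1\|,\ |v_1|_{G^1}\big).$$
On each $X_e$ this norm is equivalent to the original one. We first embed the
ball.

\begin{Prop}\label{ball} The map $f:B\to Z$ given by
$f(x)=(\delta_x-\delta_0,\delta_x-\delta_0)$ is $1$-Lipschitz. If
$t_{i+1}<\|x-y\|\le t_i$ and $e\equiv i\pmod 2$, then the component of
$f(x)-f(y)$ in $X_e$ has $Z$-norm at least $(1-6t_{i+1})\|x-y\|$.
\end{Prop}

\begin{proof} The first assertion holds because
$\|\delta_x-\delta_y\|\le\|x-y\|$ in $X_e$ and the members of $G^e$ are
$1$-Lipschitz. Let $d=\|x-y\|$ and $\phi=(d-\|\cdot-x\|)_+$. Lemma
\ref{approx} gives $g\in\mathcal A_{r_i}$ such that $\psi=(g-3r_i)_+$
satisfies $\phi-6r_i\le\psi\le\phi$. Then $\psi\in G_i$, $\psi(y)=0$ and
$\psi(x)\ge d-6t_{i+1}^2\ge(1-6t_{i+1})d$.
\end{proof}

We pass to the whole space by barycentric gluing \cite{Ba}, with weights that
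vary on a logarithmic scale as in \cite{OO}.

\begin{Thm}\label{universal} Every separable metric space embeds into
$\ell_1(Z)$ with distortion arbitrarily close to $1$.
\end{Thm}

\begin{proof} By the Banach--Mazur theorem it suffices to embed $C[0,1]$. Let
$0<\eps<\frac13$ and choose $i$ with $6t_{i+1}\le\eps$. For $m\ge0$ put
$R_m=\exp((m+1)/\eps)$ and $a_m=2R_m/t_i$. On the ball of radius $R_m$ about
$0$ define $f_m(x)=a_mf(x/a_m)$. Then $f_m(0)=0$ and, by Proposition
\ref{ball},
$$(1-\eps)\|x-y\|\le\|f_m(x)-f_m(y)\|\le\|x-y\|.$$
The functions $\lambda_m(t)=(1-|\eps\log^+t-m|)_+$ add up to $1$ on
$[0,\infty)$, and $\lambda_m(t)=0$ for $t\ge R_m$. Moreover
$$s\sum_m|\lambda_m(t)-\lambda_m(s)|\le2\eps(t-s)\qquad(0\le s\le t).$$
Define $\tilde f(x)=(\lambda_m(\|x\|)f_m(x))_{m\ge0}$, where a term with zero
coefficient is read as $0$. If $\|y\|\le\|x\|$, then
$\tilde f(x)-\tilde f(y)$ is the sum of
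$$\big(\lambda_m(\|x\|)(f_m(x)-f_m(y))\big)_m\quad\text{and}\quad
\big((\lambda_m(\|x\|)-\lambda_m(\|y\|))f_m(y)\big)_m.$$
The norm of the first vector lies between $(1-\eps)\|x-y\|$ and $\|x-y\|$. The
norm of the second is at most $2\eps\|x-y\|$. So $\tilde f$ has distortion at
most $(1+2\eps)/(1-3\eps)$.
\end{proof}

\section{On the non-embeddability into the summands}

We say that a nonzero Banach space $E$ has {\it property (S)} if there are
$p>1$ and $C_E>0$ such that, for each unit vector $u\in E$, some sequence
$(z_n)$ in the unit ball of $E$ satisfies $\|z_n-z_{n'}\|\ge1$ for $n\ne n'$
and
\begin{equation}\label{S}
\limsup_n\|u+tz_n\|<1+C_E|t|^p\qquad(0<|t|\le1).
\end{equation}
This section is devoted to the following statement.

\begin{Thm}\label{obstruction} Let $G$ be tame with respect to some gap
sequence. Then no Banach space with property (S) Lipschitz embeds into
$\ell_1(X(G))$.
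\end{Thm}

The proof rests on two improvements of the triangle inequality in $X=X(G)$. In
both of them, $W$ is any one of the families $W^\mu$. The first is a gliding
hump argument, close to the one used by Kalton \cite{Ka} for the Schur property
of free spaces. Note that $|\cdot|_F\le|\cdot|_{F^\flat}$ on $V$, since
$\beta_m=1$ on a given finite set when $m$ is large. Hence $|\cdot|_{W_j}$ also
extends continuously to $X$.

\begin{Lem}\label{flat} Let $F=W_j$ and $v\in X$. Let $(w_n)$ be a bounded
sequence in $X$ with $|w_n-w_{n'}|_F\ge\delta$ for $n\ne n'$. Then
$$\sup_n\big(|w_n|_{F^\flat}+|v-w_n|_{F^\flat}\big)\ge|v|_{F^\flat}+\delta.$$
\end{Lem}

\begin{proof} By density we may assume that $v$ and all the $w_n$ belong to
$V$. Let $\eta>0$. Choose $\psi\in F^\flat$ with
$\langle\psi,v\rangle>|v|_{F^\flat}-\eta$, and let $m$ be the last index in a
representation \eqref{sums} of $\psi$.

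The set $\{\alpha_m\phi:\phi\in F\}$ is finite, because $\alpha_m$ vanishes
outside $m$ balls of radius $\rho_j$. For $w\in V$ and $m'$ large,
$$|\langle\alpha_m\phi,w\rangle|=
|\langle\phi\beta_{m'}-\phi(1-\alpha_m)\beta_{m'},w\rangle|
\le2|w|_{F^\flat}.$$
So the finitely many sequences $(\langle\alpha_m\phi,w_n\rangle)_n$ are
bounded, and there are $n\ne n'$ such that
$|\langle\alpha_m\phi,w_n-w_{n'}\rangle|<\eta$ for all $\phi\in F$.

Pick $\phi\in F$ with $|\langle\phi,w_n-w_{n'}\rangle|>\delta-\eta$. For a
large $m'>m$, the function $\theta=\phi(1-\alpha_m)\beta_{m'}$ satisfies
$|\langle\theta,w_n-w_{n'}\rangle|>\delta-2\eta$. Exchanging $n$ and $n'$ and
changing the sign of $\theta$ if necessary, we get
$\langle\theta,2w_n-v\rangle>\delta-2\eta$. Both $\psi+\theta$ and
$\psi-\theta$ belong to $F^\flat$. Consequently
\begin{align*}
|w_n|_{F^\flat}+|v-w_n|_{F^\flat}
&\ge\langle\psi+\theta,w_n\rangle+\langle\psi-\theta,v-w_n\rangle\\
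&=\langle\psi,v\rangle+\langle\theta,2w_n-v\rangle
>|v|_{F^\flat}+\delta-3\eta.\qedhere
\end{align*}
\end{proof}

The second inequality concerns the fine parts of the test functions. For
$j\ge J'$ put
$$\tau_j(v)=\sup_{\phi\in W}|\langle\phi-\phi_j,v\rangle|.$$
The sequence equal to $0$ for $l\le j$ and to $\phi_l-\phi_j$ for $l>j$ shows
that $\phi-\phi_j\in W^\sharp$. Thus $\tau_j$ extends to $X$, and
\begin{equation}\label{tau}
\tau_j(v)\le|v|_{W^\sharp},\qquad|v|_W\le|v|_{W_j}+\tau_j(v).
\end{equation}
We shall flatten a test function by removing a small set from its range. This
device is familiar from the study of locally flat Lipschitz functions (compare
\cite{AGPP}).

\begin{Lem}\label{sharp} Let $v\in X$ and $\eta>0$. If $j$ is large enough,
then every decomposition $v=v_1+\dots+v_N$ in $X$ with $N\le\Lambda_j$
satisfies
$$\sum_{i=1}^N|v_i|_{W^\sharp}\ge|v|_{W^\sharp}+\sum_{i=1}^N\tau_j(v_i)-\eta.$$
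\end{Lem}

\begin{proof} By homogeneity we may use the normalization made in the
definition of $W^\sharp$. By \eqref{tau}, adding a vector $w$ to both $v$ and
$v_1$ changes each side by at most $2|w|_{W^\sharp}$, whatever $j$ is. So we
may assume that $v\in V$, and then by density that all the $v_i$ belong to
$V$.

Changing all signs if necessary, choose $\psi\in W^\sharp$ with
$\langle\psi,v\rangle>|v|_{W^\sharp}-\eta/3$. Let $j\ge J'$ be so large that
there is an admissible sequence $\psi_{J'},\dots,\psi_j$ ending with
$\psi_j=\psi$, and that $2^{1-j}$ times the total variation of $v$ is less
than $\eta/3$.

Given the decomposition, choose $\phi^i\in W$ and signs $\epsilon_i$ with
$$\epsilon_i\langle\phi^i-\phi^i_j,v_i\rangle>\tau_j(v_i)-\frac{\eta}{3N}.$$
For $l\ge j$, all the functions $\phi^i_{l+1}-\phi^i_l$, $i\le N$, vanish
outside a set $S_l$ which is a union of at most $\Lambda_l^{k+1}$ closed sets
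of diameter at most $\Delta_l$. We take $S_l$ empty for all large $l$.

We continue the admissible sequence so that $\psi_{l+1}$ is constant near each
point of $S_l$. Suppose that it has been constructed up to $\psi_l$. If $S_l$
is empty, put $\psi_{l+1}=\psi_l$. Otherwise let $I$ be the union of all the
intervals $[q\Delta_l,(q+1)\Delta_l]$ that meet $\psi_l(S_l)$. The interior of
$I$ contains $\psi_l(S_l)$. By \eqref{supnorm}, the function $h$ associated
with $I$ belongs to $\mathcal R_l$. Since $\psi_l$ is $2$-Lipschitz, each piece
of $S_l$ accounts for at most four intervals, so
$$0\le h\le4\Lambda_l^{k+1}\Delta_l=2^{-l-1}s_l.$$
Take $\chi\in\mathcal C_{s_l}$ as in Lemma \ref{approx}(ii) for the set $S_l$,
and put
$$\psi_{l+1}=\psi_l-\chi\cdot(h\circ\psi_l)\in\mathcal H_{l+1}.$$
This function is constant near each point of $S_l$. For every $y\in B$ the map
$t\mapsto t-\chi(y)h(t)$ is $1$-Lipschitz, and therefore
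\begin{equation}\label{step}
|\psi_{l+1}(y)-\psi_{l+1}(z)|\le|\psi_l(y)-\psi_l(z)|+2^{-l-1}\|y-z\|.
\end{equation}
In particular $\Lip(\psi_{l+1})\le2-2^{-l-1}$. Finally, $\psi_{l+1}-\psi_l$
vanishes outside the closed $8s_l$-neighborhoods of the pieces of $S_l$. Their
diameters are at most
$$\Delta_l+16s_l\le2^{l+8}\Lambda_l^{2k+1}\sigma_l\le\Lambda_l^{k'}\sigma_l.$$
So the sequence remains admissible. It is eventually constant and, by
\eqref{supnorm}, its final value $\tilde\psi$ satisfies
$\|\tilde\psi-\psi\|_\infty\le2^{1-j}$.

Now fix $i$. Put $\psi^i_l=\psi_l$ for $l\le j$ and
$$\psi^i_l=\psi_l+\epsilon_i(\phi^i_l-\phi^i_j)\qquad(l>j).$$
We claim that this sequence is admissible too. By induction
$\psi^i_l\in\mathcal H_l$. For $l\ge j$, the increment
$\psi^i_{l+1}-\psi^i_l$ vanishes outside the neighborhoods just considered, so
it is $(l,k')$-small. Since $B$ is convex, it is enough to check the Lipschitz
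bound locally. Let $l>j$. Off the closed set $S_j\cup\dots\cup S_{l-1}$ we
have $\psi^i_l=\psi_l$. Near a point of $S_n$, where $j\le n<l$, the function
$\psi_{n+1}$ is constant, so $\psi_l$ is $\frac12$-Lipschitz there by
\eqref{step}. As $\Lip(\phi^i_l-\phi^i_j)\le1$, the Lipschitz constant of
$\psi^i_l$ near that point is at most $\frac32\le2-2^{-l}$. The claim follows.

Thus $\tilde\psi+\epsilon_i(\phi^i-\phi^i_j)\in W^\sharp$ for each $i$, and
\begin{align*}
\sum_i|v_i|_{W^\sharp}&\ge\langle\tilde\psi,v\rangle+
\sum_i\epsilon_i\langle\phi^i-\phi^i_j,v_i\rangle\\
&\ge|v|_{W^\sharp}+\sum_i\tau_j(v_i)-\eta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}] Let $E$ have property (S),
and write $\omega(t)=C_Et^p$. Suppose that $g:E\to\ell_1(X)$ satisfies
$\Lip(g)=1$ and $\|g(y)-g(y')\|\ge\gamma\|y-y'\|$ for some $\gamma\in(0,1]$
and all $y,y'$. For a seminorm $\Theta$ on $\ell_1(X)$, let $L(\Theta)$ be the
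Lipschitz constant of $g$ with respect to $\Theta$.

\medskip\noindent{\bf a) Choice of two endpoints.} Choose an integer $M_1\ge2$
and $\eta>0$ such that
$$3\omega(1/M_1)+3\eta\le\frac{\gamma}{256M_1}.$$
By \eqref{norm}, the norm of $w=(w(\nu))_{\nu\ge1}\in\ell_1(X)$ is a countable
sum of multiples of seminorms $|w(\nu)|_F$, where each $F$ is contained in some
$W^\mu$. Let $P$ be a finite subsum with $L(P)>1-\eta$, and let $Q$ be the sum
of the remaining terms. There are integers $\mu,A$ and a constant $K>0$ such
that, with $W=W^\mu$,
$$P(w)\le K\sum_{\nu=1}^A|w(\nu)|_W.$$
Define seminorms $P^\sharp$, $T_j$, $P_j$ and $P_j^\flat$ by replacing
$|\cdot|_W$ on the right-hand side with $|\cdot|_{W^\sharp}$, $\tau_j$,
$|\cdot|_{W_j}$ and $|\cdot|_{(W_j)^\flat}$ respectively. By \eqref{tau} and
\eqref{norm},
\begin{equation}\label{split}
\|w\|\le Q(w)+T_j(w)+P_j(w),\qquad
P_j^\flat(w)\le Kb_\mu^{-1}\rho_j^{-2}\|w\|.
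\end{equation}

Fix $\kappa>0$ with $\kappa P^\sharp\le\eta\|\cdot\|$ and put
$\Phi=P+\kappa P^\sharp$. Then $1-\eta<L(\Phi)\le2$. Next choose an integer
$M_2\ge M_1$ and $\eta'\in(0,\eta)$ such that
$$\frac2\kappa\big(3\omega(1/M_2)+\eta'\big)\le\frac{\gamma}{256M_2}.$$
Pick $a,b\in E$ with $\Phi(g(b)-g(a))>(L(\Phi)-\eta')\|b-a\|$. Replacing $g$
by $\lambda^{-1}g(\lambda\,\cdot)$ changes none of our constants, so we may
assume that $\|b-a\|=1$. The vector $v=g(b)-g(a)$ then satisfies
$P(v)>1-3\eta$.

A {\it path with $N$ steps} is a sequence $\Gamma=(\xi_0,\dots,\xi_N)$ in $E$
with $\xi_0=a$, $\xi_N=b$ and distinct consecutive terms. We set
$$\ell(\Gamma)=\sum_{i=1}^N\|\xi_i-\xi_{i-1}\|,\qquad
\Theta(\Gamma)=\sum_{i=1}^N\Theta\big(g(\xi_i)-g(\xi_{i-1})\big).$$
Since $P+Q$ is the norm, every path satisfies
$$Q(\Gamma)\le\ell(\Gamma)-P(v)\le\ell(\Gamma)-1+3\eta.$$
Apply Lemma \ref{sharp} to $v(1),\dots,v(A)$. For all large $j$ and all paths
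with at most $\Lambda_j$ steps, it gives
$$L(\Phi)\ell(\Gamma)\ge\Phi(\Gamma)\ge\Phi(v)+\kappa T_j(\Gamma)-\eta',$$
and hence $T_j(\Gamma)\le\frac2\kappa(\ell(\Gamma)-1+\eta')$. From now on $j$
is this large. We have shown that, for $(\Theta,M)$ equal to $(Q,M_1)$ or to
$(T_j,M_2)$, and for every path with at most $\Lambda_j$ steps,
\begin{equation}\label{negligible}
\ell(\Gamma)\le1+3\omega(1/M)\quad\Longrightarrow\quad
\Theta(\Gamma)\le\frac{\gamma}{256M}.
\end{equation}

\medskip\noindent{\bf b) Improvement of a path.} Let $D\ge4M_2$ be a multiple
of $4$. Let $\Gamma$ be a path with $N$ steps such that $ND\le\Lambda_j$ and
$\ell(\Gamma)\le1+\omega(1/M_2)$. We claim that some path $\Gamma'$ with at
most $2N$ steps satisfies
\begin{equation}\label{gain}
\ell(\Gamma')\le\big(1+\omega(4/D)\big)\ell(\Gamma),\qquad
P_j^\flat(\Gamma')\ge P_j^\flat(\Gamma)+\frac{\gamma}{12AD}.
\end{equation}

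Divide each step of $\Gamma$ into $D$ equal parts, by points $y_i=y_0+isu$,
$0\le i\le D$, where $\|u\|=1$ and $Ds$ is the length of the step. Let $(z_n)$
be given by \eqref{S} for $u$. All these objects depend on the step. The
points $y_i$ with $D/4\le i\le3D/4$ are called {\it central}, and each of them
is given the weight $s$.

Let $(\Theta,M)$ be one of the two pairs in \eqref{negligible}. Call a central
point $y_i$ {\it $\Theta$-bad} if
$$\limsup_n\Theta\big(g(y_i+sz_n)-g(y_i)\big)>\gamma s/8.$$
Let $\zeta$ be the total weight of the $\Theta$-bad points of all the steps.
Those whose indices lie in a suitable residue class modulo $2M$ have total
weight at least $\zeta/(2M)$. For each of these points $y_i$, choose $n$ such
that $\Theta(g(y_i+sz_n)-g(y_i))>\gamma s/8$ and
$\|u\pm z_n/M\|\le1+\omega(1/M)$. By the triangle inequality, some
$y'_i\in\{y_i,y_i+sz_n\}$ satisfies
$$\Theta\big(g(y'_i)-g(y_{i-M})\big)>\gamma s/16.$$
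Insert $y_{i-M},y'_i,y_{i+M}$ into the step, omitting repeated points. The
intervals $[i-M,i+M]$ lie in $[0,D]$ and do not overlap. We obtain a path with
at most $ND$ steps, whose length is at most
$(1+\omega(1/M))^2\le1+3\omega(1/M)$. Now \eqref{negligible} yields
$$\frac{\gamma}{16}\cdot\frac{\zeta}{2M}\le\frac{\gamma}{256M},
\qquad\text{that is,}\qquad\zeta\le\frac18.$$

Call a step {\it good} if it has a central point which is neither $Q$-bad nor
$T_j$-bad. The central points of a step weigh more than half of its length, and
all the bad points together weigh at most $\frac14$. So the steps that are not
good have total length at most $\frac12$. Since $\ell(\Gamma)\ge1$, the good
steps have total length at least $\frac12$.

Consider a good step and such a central point $y_i$. After discarding finitely
many $n$, we have
$$(Q+T_j)\big(g(y_i+sz_n)-g(y_i)\big)\le\gamma s/3$$
and, by \eqref{S} and the inequalities $i\ge D/4$ and $D-i\ge D/4$,
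$$\|y_i+sz_n-y_0\|+\|y_D-y_i-sz_n\|\le\big(1+\omega(4/D)\big)Ds.$$
Put $w=g(y_D)-g(y_0)$ and $w_n=g(y_i+sz_n)-g(y_0)$. For $n\ne n'$ we have
$\|w_n-w_{n'}\|\ge\gamma s$, so \eqref{split} gives
$P_j(w_n-w_{n'})\ge\gamma s/3$. By Ramsey's theorem there is $\nu\le A$ such
that, along a subsequence,
$$K|w_n(\nu)-w_{n'}(\nu)|_{W_j}\ge\frac{\gamma s}{3A}\qquad(n\ne n').$$
Use Lemma \ref{flat} in the coordinate $\nu$ and the triangle inequality in
the others. For some $n$ we get
$$P_j^\flat(w_n)+P_j^\flat(w-w_n)\ge P_j^\flat(w)+\frac{\gamma s}{6A}.$$
Let $\Gamma'$ be obtained from $\Gamma$ by inserting this single point
$y_i+sz_n$ into each good step. The numbers $s$ of the good steps add up to at
least $1/(2D)$. This proves \eqref{gain}.

\medskip\noindent{\bf c) Iteration.} Take
$$D=4\big\lceil\rho_j^{-6/(p-1)}\big\rceil,\qquad
m=\big\lceil D^{(p+1)/2}\big\rceil.$$
As $j\to\infty$ we have $m\,\omega(4/D)\to0$, while $m$ and $D$ grow only
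polynomially in $1/\rho_j$. Hence, for all large $j$,
$$D\ge4M_2,\qquad2^mD\le\Lambda_j,\qquad
\big(1+\omega(4/D)\big)^m\le1+\omega(1/M_2).$$
So we can apply b) $m$ times, starting from the path $(a,b)$. The final path
$\Gamma$ has length at most $2$. By \eqref{gain} and \eqref{split},
$$\frac{\gamma}{12A}\,\rho_j^{-3}\le\frac{m\gamma}{12AD}\le
P_j^\flat(\Gamma)\le2Kb_\mu^{-1}\rho_j^{-2}.$$
The constants $\gamma$, $A$, $K$ and $b_\mu$ do not depend on $j$, and
$\rho_j\to0$. We have reached a contradiction.
\end{proof}

\section{Applications to direct sums and three-space problems}

It remains to verify property (S) for the spaces in Theorem \ref{main}. We use
the renorming theorem of Knaust, Odell and Schlumprecht \cite{KOS} (see also
\cite{GKL}): a separable asymptotically uniformly smooth space has an
equivalent norm such that $\overline\rho(t)\le Ct^p$ on $(0,1]$, for some
$p>1$ and $C>0$.

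\begin{proof}[Proof of Theorem \ref{main}] Let $Y=\ell_1(Z)$, and let $Y_e$
consist of the sequences with values in $X_e$. Then $Y=Y_0\oplus Y_1$, and
$Y_e$ is isomorphic to $\ell_1(X(G^e))$. Part (i) is Theorem \ref{universal}.
By Theorem \ref{obstruction}, part (ii) will follow once we find in $E$ a
subspace isomorphic to a space with property (S).

Let $u$ be a unit vector of $L_1[0,1]$. Choose a sequence $(\epsilon_n)$ of
independent symmetric signs for the nonatomic probability measure $|u|\,dt$,
and put $z_n=\epsilon_nu$. Then $\|z_n-z_{n'}\|=1$ for $n\ne n'$, and
$\|u+tz_n\|=1$ for $|t|\le1$.

In the other case we pass to a separable infinite dimensional subspace and
renorm it so that $\overline\rho(t)\le Ct^p$. Let $u$ be a unit vector. For
each rational $t\in(0,1]$ there is a finite codimensional subspace whose unit
vectors $z$ satisfy $\|u\pm tz\|\le1+2Ct^p$. Enumerate these subspaces. Choose
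inductively a unit vector $z_n$ which lies in the first $n$ of them and in the
kernels of norming functionals of $z_1,\dots,z_{n-1}$. Then
$\|z_n-z_{n'}\|\ge1$ for $n\ne n'$. Since $t\mapsto\limsup_n\|u+tz_n\|$ is
continuous, \eqref{S} holds with $C_E=3C$.
\end{proof}

The question raised in the introduction is the case $E=c_0$ of the next
statement.

\begin{Cor}\label{threespace} Let $E$ be one of the spaces $c_0$, $C[0,1]$,
$\ell_p$ with $1<p<\infty$, or $L_p[0,1]$ with $1\le p<\infty$. The class of
separable Banach spaces into which $E$ does not Lipschitz embed is not stable
under direct sums. In particular, the absence of a Lipschitz copy of $E$ is not
a three-space property.
\end{Cor}

\begin{proof} Each of these spaces is separable and has a subspace to which
Theorem \ref{main}(ii) applies.
\end{proof}

Thus the failure of Lipschitz universality cannot be characterized by any
property, linear or metric, that is stable under direct sums.

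\begin{remark} The space $Y$ has no subspace isomorphic to $c_0$. Indeed, by
Theorem \ref{main}(ii), the projections onto $Y_0$ and $Y_1$ would be strictly
singular on such a subspace, and so would their sum. This recovers from
Theorem \ref{main} the existence of a Lipschitz universal space without linear
copies of $c_0$, proved in \cite{OAI}.
\end{remark}

\begin{remark} The distortion in Theorem \ref{main}(i) is optimal. If $c_0$ is
isometric to a subset of a Banach space which is the direct sum of two closed
subspaces, then it embeds linearly by Theorem \ref{GK}. Hence one of the two
summands contains an isomorphic copy of $c_0$.
\end{remark}

We finish by observing that the obstruction in Theorem \ref{main}(ii) lives
only at small distances.

\begin{Prop} Every separable uniformly discrete metric space embeds into each
of $Y_0$ and $Y_1$ with distortion arbitrarily close to $1$.
\end{Prop}

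\begin{proof} View the space as a subset of $C[0,1]$ whose nonzero distances
are at least $\theta>0$, and fix $e\in\{0,1\}$. In the proof of Theorem
\ref{universal}, let the index $i$ depend on $m$. Take $i\equiv e\pmod2$ so
large that $6t_{i+1}\le\eps$ and $\theta t_i/(2R_m)>t_{i+1}$. By Proposition
\ref{ball}, the $X_e$-component of $f_m$ alone satisfies the required two-sided
estimate on pairs at distance at least $\theta$. The rest of that proof is
unchanged.
\end{proof}

In particular, our example does not decide the corresponding question for
coarse embeddings. Nor does it decide the case $E=\ell_1$, since both summands
contain $\ell_1$.

\begin{thebibliography}{99}

\bibitem{Ah} I. Aharoni, {\it Every separable metric space is Lipschitz
equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka,
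{\it Purely 1-unrectifiable metric spaces and locally flat Lipschitz
functions}, Trans. Amer. Math. Soc. 375 (2022), 3529--3567.

\bibitem{Ba} F. Baudier, {\it Metrical characterization of super-reflexivity
and linear type of Banach spaces}, Arch. Math. 89 (2007), 419--429.

\bibitem{BLMS} F. Baudier, G. Lancien, P. Motakis and Th. Schlumprecht, {\it
Coarse and Lipschitz universality}, arXiv:2004.04806.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, {\it Geometric nonlinear
functional analysis, Vol. 1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{BR} J. Bourgain and H. P. Rosenthal, {\it Martingales valued in
certain subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

\bibitem{GK} G. Godefroy and N. J. Kalton, {\it Lipschitz-free Banach spaces},
Studia Math. 159 (2003), 121--141.

\bibitem{GKL} G. Godefroy, N. J. Kalton and G. Lancien, {\it Szlenk indices
and uniform homeomorphisms}, Trans. Amer. Math. Soc. 353 (2001), 3895--3918.

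\bibitem{Ka} N. J. Kalton, {\it Spaces of Lipschitz and H\"older functions and
their applications}, Collect. Math. 55 (2004), 171--217.

\bibitem{KOS} H. Knaust, E. Odell and Th. Schlumprecht, {\it On asymptotic
structure, the Szlenk index and UKK properties in Banach spaces}, Positivity 3
(1999), 173--199.

\bibitem{OAI} OpenAI, {\it Bi-Lipschitz absorption of $c_0$ without a linear
copy of $c_0$}, preprint, September 2026, github.com/openai/math.

\bibitem{OO} S. Ostrovska and M. I. Ostrovskii, {\it Distortion in the finite
determination result for embeddings of locally finite metric spaces into
Banach spaces}, Glasg. Math. J. 61 (2019), 33--47.

\bibitem{Su} J. Su\'arez, {\it Separable $\mathcal L_\infty$-spaces with
Kalton's property $Q$}, arXiv:2611.12764.

\bibitem{Ta} M. Talagrand, {\it The three-space problem for $L^1$}, J. Amer.
Math. Soc. 3 (1990), 9--29.

\end{thebibliography}

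\end{document}
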